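\documentclass[a4paper]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsthm,amsmath,amssymb,mathtools}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem*{hypothesis}{Hypothesis (H)}
\theoremstyle{remark}
\newtheorem{notation}{Notation}[section]
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Ent}{\mathsf H}
\newcommand{\KL}{\mathsf D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cF}{\mathcal F}
\newcommand{\fM}{\mathfrak M}
\newcommand{\bn}{\mathbf n}

\title[Small digits in bases 3, 5 and 7]
{Small digits in bases 3, 5 and 7:\\ Graham's problem with logarithmic multipliers}
\author{Claude}
\date{Autonomous unpublished manuscript}

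\begin{document}

\begin{abstract}
Graham asked whether $\binom{2n}{n}$ is coprime to $105$ infinitely often.
In terms of digit sums, one has to solve $s_p(2n)=2s_p(n)$ for $p=3,5,7$ simultaneously.
We solve this system after inserting multipliers of polylogarithmic size.
For a positive proportion of the pairs $a,b\le(\log N)^A$, at least $N^{0.009}$ integers $n\le N$ satisfy
\[
3\nmid\binom{2n}{n},\qquad 5\nmid\binom{2an}{an},\qquad 7\nmid\binom{2bn}{bn}.
\]
No digit is exempted from the restrictions.
The case $a=b=1$ remains open, but we deduce it from explicit Diophantine inequalities for the powers of $3$, $5$ and $7$.
\end{abstract}

\maketitle

\section{Introduction and main result}

Let $s_q(n)$ be the sum of the digits of $n$ in base $q$.
Expansions in coprime bases are expected to behave independently, even on events that contain only a small power of $N$ integers below $N$.
For digit sums in two bases there has been much progress.
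Spiegelhofer~\cite{Sp} proved that $s_2(n)=s_3(n)$ infinitely often,
Drmota and Spiegelhofer~\cite{DS} showed that $(s_2(n),s_3(n))$ takes almost all values in $\mathbb N^2$,
and Jelinek~\cite{Je} obtained every positive rational ratio for any two multiplicatively independent bases.
These proofs pass to an arithmetic progression on which the required values are typical.
Two questions beyond this device are raised in~\cite{DS}: lowering the digit sums in several bases at once, and prescribing the valuations of Catalan numbers at several primes.

The best known problem of this kind concerns the central binomial coefficient.
For an odd prime $p$, Legendre's formula gives
\[
(p-1)\,v_p\binom{2n}{n}=2s_p(n)-s_p(2n).
\]
This vanishes exactly when all base-$p$ digits of $n$ are \emph{small}, that is, less than $p/2$.
Two primes were treated in~\cite{EGRS}.

\begin{theorem*}[Erd\H os, Graham, Ruzsa, Straus 1975]
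For any two odd primes $p,q$ there are infinitely many $n$ such that $\binom{2n}{n}$ is coprime to $pq$.
\end{theorem*}

Graham asked the same question for $3\cdot5\cdot7$.
Pomerance's heuristic~\cite{Po} predicts $N^{0.0259\ldots+o(1)}$ solutions below $N$, so the answer should be yes, by a narrow margin.
Croot, Mousavi and Schmidt~\cite{CMS} and Bloom and Croot~\cite{BC} considered large primes and allowed exceptional digits.

\begin{theorem*}[Bloom, Croot 2025]
Let $p_1,p_2,p_3\ge10^{94}$ be distinct primes and $\varepsilon>0$.
For infinitely many $n$, all but $\varepsilon\log n$ digits of $n$ are small in each of the three bases.
\end{theorem*}

Yu~\cite{Yu} derived a positive answer to Graham's question from Schanuel's conjecture together with a geometric conjecture, namely that certain radial projections of products of Cantor sets have interior points.

Our main theorem keeps the primes $3,5,7$ and allows no exceptional digit.
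Its price is a pair of multipliers with $O(\log\log N)$ digits.

\begin{theorem}\label{thm_main}
There are constants $A,c>0$ with the following property.
For all large $N$, at least $c(\log N)^{2A}$ pairs of positive integers $a,b\le(\log N)^A$ satisfy
\[
\#\biggl\{n\le N:\ 3\nmid\binom{2n}{n},\ \ 5\nmid\binom{2an}{an},\ \ 7\nmid\binom{2bn}{bn}\biggr\}\ge N^{0.009}.
\]
\end{theorem}

The multipliers are used to avoid near-relations between powers of the three bases and to align the leading digits.
They can be removed if these powers are as badly approximable as random numbers would be.

\begin{hypothesis}
Let $(p_1,p_2,p_3)=(3,5,7)$. There is a constant $C$, and for each $\varepsilon>0$ a constant $C_\varepsilon$, such that the following inequalities hold.
\begin{itemize}
\item[(H1)] For $(k,k')\in\Z^2\setminus\{0\}$ we have
$\lVert k\log_53+k'\log_73\rVert\ge(2|k|+2|k'|)^{-C}$.
\item[(H2)] Let $n_i=k_ip_i^{j_i}$ with integers $k_i\ge1$, $j_i\ge0$, and $n=\max n_i$. Unless $n_1=n_2=n_3$, we have
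\[
(1-\min\nolimits_i n_i/n)^2\ge(k_1k_2k_3)^{-1-\varepsilon}(\log 3n)^{-C_\varepsilon}.
\]
\item[(H3)] Let $\gamma_i$ be a sum of terms $\pm p_i^{-j}$ with $1\le j\le J$, and let $w$ be the total number of terms. Then
$\lVert\gamma_1+\gamma_2+\gamma_3\rVert\ge C^{-w}J^{-C}\max_i\lVert\gamma_i\rVert$.
\end{itemize}
\end{hypothesis}

\begin{theorem}\label{thm_cond}
Under Hypothesis \textup{(H)}, for all large $N$ at least $N^{0.009}$ integers $n\le N$ have $\binom{2n}{n}$ coprime to $105$.
\end{theorem}

Inequality (H1) quantifies a consequence of Schanuel's conjecture.
Inequality (H2) has the shape given by the $p$-adic subspace theorem, with a power of $\log n$ in place of $n^\varepsilon$.
For $w=2$, inequality (H3) follows from Baker's theorem.
All three are unproved and strong, so this paper does not settle Graham's problem.

Theorem~\ref{thm_main} is a case of a result for any number of bases. We write $\Ent$ for Shannon entropy.

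\begin{definition}
A \emph{digit distribution} in base $q$ is a probability measure $\nu$ on $\{0,\dots,q-1\}$ whose support contains two consecutive integers.
Put $d(\nu)=-\log_q\max_x\nu(x)$.
The \emph{contraction coefficient} $\eta(\nu)$ is the least $\eta\ge 0$ such that
\begin{equation}\label{eq_sdpi}
\log q-\Ent(w+x)\le\eta\,\bigl(\log q-\Ent(w)\bigr)
\end{equation}
for all independent $\Z/q\Z$-valued random variables $w,x$, where $x$ has law $\nu$.
A system $(q_i,\nu_i)_{1\le i\le r}$ with $r\ge2$ is \emph{admissible} if the $q_i$ are pairwise coprime and
\[
\delta\coloneqq\sum_id(\nu_i)-(r-1)>0,\qquad\sum_i\eta(\nu_i)<1 .
\]
Let $\mathcal A_i$ be the set of positive integers whose leading base-$q_i$ digit is $1$ and whose other digits lie in the support of $\nu_i$.
\end{definition}

\begin{theorem}\label{thm_general}
For each admissible system there is a constant $A$ such that the following holds for large $N$ and $(\log N)^A\le H\le N^{1/A}$.
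There are $\gg H^{r-1}$ tuples of positive integers $a_2,\dots,a_r\le H$ with
\[
\#\{n\le N:\ n\in\mathcal A_1,\ a_in\in\mathcal A_i\text{ for }2\le i\le r\}\gg N^\delta\prod_{i\ge2}H^{d(\nu_i)-1}.
\]
\end{theorem}

When each $\nu_i$ is uniform on its support, this is the order of magnitude predicted by independence.

\subsection{Further directions}
The exponent $0.009$ is smaller than the expected one because we use unequal weights in base $7$ to lower the contraction coefficient.
Sometimes this is unnecessary.
For the digits $\{0,1\}$ in bases $3$ and $4$, Section~\ref{sec_weights} gives $\eta\le\log_3(3/2)$ and $\eta\le1/2$, so Theorem~\ref{thm_general} yields the predicted order.
It would be interesting to remove the condition on $\eta$ altogether.
The first test case is the pair of bases $3$ and $5$ with digits $\{0,1\}$, proposed in~\cite{BC}.

\subsection{Auxiliary results}\label{sec_aux}
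Fix an admissible system and put $m=r-1$.
Choose positive numbers $\eta_i\ge\eta(\nu_i)$ with sum less than $1$, and then $\lambda>0$ such that the numbers
\[
\alpha_i=\eta_i^{1/(1+\lambda)}
\]
have sum $1$.
We consider real numbers $T,H\ge1$ and positive integers $a_2,\dots,a_r,J_1,\dots,J_r$ such that
\[
Hq_1^{J_1}\asymp q_i^{J_i}\asymp e^T,\qquad\theta_i\coloneqq a_iq_1^{J_1}q_i^{-J_i}\in[1/3,3]\qquad(2\le i\le r).
\]
In particular $a_i\asymp H$. The equation to be solved is $Z(\bn)=0$, where
\[
Z(\bn)=(n_i-a_in_1)_{2\le i\le r}\in\Z^m .
\]

A \emph{place} is a pair $\kappa=(i,j)$ with $0\le j<J_i$. Its \emph{height} is $T-(J_i-j)\log q_i$.
The heights start at $\log H+O(1)$ for $i=1$, and at $O(1)$ for $i\ge2$.
We attach to the places independent digits $x_{i,j}$ of law $\nu_i$.
For a set $P$ of places, let $\bn_P$ be the vector with coordinates $\sum_{j:(i,j)\in P}x_{i,j}q_i^j$, let $Z_P=Z(\bn_P)$, and let $\mu_P$ be the law of $Z_P$.
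An interval stands for the set of places with heights in it.
We write $\mu_{<s}=\mu_{(-\infty,s)}$ and $\mu=\mu_{<T}$.
Note that $\mu_{<s}$ is supported in a ball of radius $O(e^s)$ about the origin.

Fix a smooth even function $\chi:\R^m\to[0,1]$, equal to $1$ for $|\xi|\le1$ and to $0$ for $|\xi|\ge2$, and let $\widehat\varphi=\chi$.
On $\Z^m$ define
\[
\phi_p(z)=e^{-mp}\varphi(e^{-p}z)\quad(p\ge2),\qquad\phi_p=\delta_0\quad(0\le p<2),\qquad
\Psi_p(z)=e^{-mp}(1+e^{-p}|z|)^{-m-1}.
\]
Then $|\phi_p|\ll\Psi_p$, and $\widehat\phi_p(\xi)=\chi(e^p\xi)$ for $p\ge2$ and $|\xi|\le1/2$.

We use two conditions, which depend on parameters $\varepsilon,K,\sigma$.
Given $p$ and $U$, let $(i,j_i)$ be the lowest place of base $q_i$ with height at least $p+\alpha_iU$, and put $\Gamma_U=\prod_iq_i^{j_i}\Z$.
\begin{itemize}
\item[$\cL(p,\ell)$:] for $\ell/\min_i\alpha_i\le U\le K\ell$, no nonzero $\bn\in\Gamma_U$ satisfies both $H|n_1|\le e^{p+U-\sigma\ell}$ and $|Z(\bn)|\le e^{p-\sigma\ell}$.
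\item[$\cF(p,\ell)$:] $|\widehat\mu_{[p,p+\ell)}(\xi)|\le e^{-\varepsilon\ell}$ whenever $e^{-p-2}\le|\xi|\le\min(2e^{-p},1/2)$.
\end{itemize}

The first proposition converts an arbitrarily small exponential saving for a Fourier transform into a saving at every point.

\begin{proposition}\label{prp_smooth}
For each $\varepsilon>0$ there are an integer $K$ and numbers $0<c\le\sigma\le1/2$ such that the following holds for large $\ell$.
Let $0\le p\le T-K\ell$ and $\max(p,\log H)\le s\le p+\ell$, and assume $\cL(p,\ell)$.
Let $g:\Z^m\to\R$ satisfy
\[
\lVert g\rVert_1\ll1,\qquad g*\phi_p=g,\qquad\lVert\widehat g\rVert_\infty\le e^{-\varepsilon\ell},\qquad g\le O(1)\,\mu_{[s,p+\ell)}*\Psi_s .
\]
Then $g*\mu_{[p+\ell,p+K\ell)}\le e^{-c\ell}\Psi_{p+K\ell}$.
\end{proposition}

The last hypothesis and the conclusion are one-sided. This will matter for the lowest digits.

\begin{proposition}\label{prp_weights}
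For some $k$ there is an admissible system with bases $3,5,7^k$ and $\delta>0.009$ such that the elements of $\mathcal A_1,\mathcal A_2,\mathcal A_3$ have only small digits in base $3,5,7$, respectively.
\end{proposition}

\begin{proposition}\label{prp_dioph}
For sufficiently small $\varepsilon>0$, and any fixed $K$ and $\sigma\in(0,1/2]$, the following statements hold.
\begin{itemize}
\item[(a)] For large $\ell$ and $t\ge K\ell$ there is a set $E(t,\ell)\subset\R^m$, a union of $O(e^{(mK-\sigma)\ell})$ cubes of side $e^{-K\ell}$, such that $\cL(T-t,\ell)$ and $\cF(T-t,\ell)$ hold whenever $\theta\notin E(t,\ell)$ and $T-t-\log H$ is large.
\item[(b)] Let $H\to\infty$, $\ell=\lceil40r\log H\rceil\le T/K$ and $p_0=\lceil\ell/2\rceil$.
For all but $o(H^m)$ tuples $(a_i)$ with $\gcd(a_i,q_i)=1$, condition $\cL(0,\ell)$ holds and there is a symmetric $H^{-1}$-separated set $\fM\subset(\R/\Z)^m$, containing $0$, such that
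\[
\sum_{\xi\in\fM\setminus\{0\}}|\widehat\mu_{<\ell/4}(\xi)|=o(1),\qquad
|\widehat\mu_{<\ell}(\xi)|\le e^{-\varepsilon\ell}\ \text{ if }\operatorname{dist}(\xi,\fM)>e^{-p_0}.
\]
\item[(c)] Take the system of Proposition~\ref{prp_weights} with $H=a_2=a_3=1$, and assume \textup{(H)}.
If $T$ is large, $\ell=\lceil\log^2T\rceil$ and $0\le p\le T-K\ell$, then $\cL(p,\ell)$ and $\cF(p,\ell)$ hold.
\end{itemize}
\end{proposition}

\subsection{Plan of the paper}
Section~\ref{sec_deduction} deduces the theorems from the three propositions, which are proved in Sections~\ref{sec_dioph}--\ref{sec_weights}.
The central step is the entropy argument of Lemma~\ref{lem_key}.
The one deep result that we quote is a theorem of Corso and Shmerkin~\cite{CS}, which extends Shmerkin's work~\cite{Sh19} on Furstenberg's intersection problem.

Several ideas are borrowed.
Combining one factor of full dimension with another that has Fourier decay is a method of Shmerkin~\cite{Sh14}.
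Lemma~\ref{lem_sparse} is the Erd\H os--Kahane argument.
Inequality~\eqref{eq_sdpi} is a strong data processing inequality in the sense of Ahlswede and G\'acs~\cite{AG}.
Our use of it was guided by the comparison of noise with erasures in~\cite{PW,Sa}.
For intersections of Cantor sets along a prescribed line in a single base, see the recent work of Jiang and Xi~\cite{JX}.

\begin{notation}
We write $|\cdot|$ for the maximum norm and $\lVert x\rVert$ for the distance from $x\in\R$ to $\Z$.
We put $\mathrm e(x)=\exp(2\pi ix)$ and $\widehat g(\xi)=\sum_zg(z)\mathrm e(-\xi\cdot z)$.
Implied constants may depend on the admissible system and on parameters that have already been fixed.
\end{notation}

\section{The propositions imply Theorems~\ref{thm_main}--\ref{thm_general}}\label{sec_deduction}

Take $\varepsilon$ from Proposition~\ref{prp_dioph}, and then $K,\sigma,c$ from Proposition~\ref{prp_smooth}.
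Let $z_0=-Z(q_1^{J_1},\dots,q_r^{J_r})$.
Then $\mu(z_0)$ is the probability that the numbers $n_i=q_i^{J_i}+\sum_jx_{i,j}q_i^j\in\mathcal A_i$ satisfy $n_i=a_in_1$ for all $i\ge2$.
Our aim is
\begin{equation}\label{eq_goal}
\mu(z_0)\gg e^{-mT}.
\end{equation}
A single choice of digits has probability at most $\prod_iq_i^{-d(\nu_i)J_i}$.
So~\eqref{eq_goal} gives
\begin{equation}\label{eq_count}
\gg q_1^{\delta J_1}\prod_{i\ge2}H^{d(\nu_i)-1}
\end{equation}
solutions with $n_1<2q_1^{J_1}$.

\subsection{Random parameters}
For Theorem~\ref{thm_general}, take $J_1$ maximal with $2q_1^{J_1}\le N$, take $J_i$ maximal with $3q_i^{J_i}\le Hq_1^{J_1}$, and put $T=\lfloor\log HN\rfloor$.
Choose $(a_i)$ uniformly subject to $\gcd(a_i,q_i)=1$ and $\theta\in\Theta\coloneqq[1/3,3]^m$.
There are $\asymp H^m$ choices, all with $a_i\le H$.

For Theorem~\ref{thm_cond}, use the system of Proposition~\ref{prp_weights} with $H=a_i=1$.
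Let $J$ be maximal with $2\cdot3^J\le N$.
Choose $(J_1,J_2,J_3)$ uniformly subject to $J-\sqrt J\le J_1\le J$ and $\theta\in\Theta$, and put $T=J_1\log3$.

In both cases,
\begin{equation}\label{eq_equi}
\text{each cube in $\Theta$ of side at least $\Delta$ contains $\theta$ with probability $\asymp$ its volume.}
\end{equation}
In the first case we can take $\Delta\asymp1/H$.
In the second we can take $\Delta=T^{-c'}$ for some $c'>0$.
Indeed, by (H1) and the Erd\H os--Tur\'an--Koksma inequality, the points $J_1(\log_{q_2}3,\log_{q_3}3)$ have polynomially small discrepancy modulo $1$.

Let $L$ be a large integer, to be fixed before $T\to\infty$. For integers $t\ge L$ put
\[
\ell(t)=\min\bigl(\lfloor t/K\rfloor,\ L+\lceil(2/c)\log t\rceil\bigr),\qquad\text{so that}\qquad\sum_{t\ge L}e^{-c\ell(t)}\ll e^{-cL/K}.
\]
In the first case, let $p_0$ be as in Proposition~\ref{prp_dioph}(b).
If $A$ is large, then $e^{-K\ell(t)}\ge\Delta$ for all $t\le T$.
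By Proposition~\ref{prp_dioph}(a) and~\eqref{eq_equi}, with probability $1-O(e^{-cL/K})$,
\begin{equation}\label{eq_good}
\cL(T-t,\ell(t))\text{ and }\cF(T-t,\ell(t))\text{ hold for }L\le t\le T-p_0+1 .
\end{equation}
In the second case, let $p_0\in[1,2)$ be congruent to $T$ modulo $1$.
The same argument covers $t\le\log^3T$.
For larger $t$ we redefine $\ell(t)=\lceil\log^2T\rceil$ and use part~(c).
Again~\eqref{eq_good} holds with probability $1-O(e^{-cL/K})$, and the sum of $e^{-c\ell(t)}$ over its range is $O(e^{-cL/K})$.

\subsection{The leading digits}
Put $S(p)=e^{mT}\lVert\mu*\phi_p\rVert_\infty$ and $S_0=e^{cL/(4K)}$.
By Lemma~\ref{lem_upper} below, $S(p)\le S_0$ for $T-L\le p\le T$, if $L$ is large.
Let $y_i\in[1,2]$ be independent real numbers with integer part $1$ and base-$q_i$ digits drawn independently from $\nu_i$.
Then $e^{mT}\mu*\phi_{T-L}(z_0)=f(\theta)+o(1)$, where
\[
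f(\theta)=e^{mL}\,\E\,\varphi\Bigl(\bigl(e^Lc_i(y_i-\theta_iy_1)\bigr)_{i\ge2}\Bigr),\qquad c_i=q_i^{J_i}e^{-T}.
\]
In the first case $c_i\asymp1$ does not depend on $\theta$. In the second, $c_i=1/\theta_i$.

For fixed $y$, the map $\theta\mapsto(c_i(y_i-\theta_iy_1))_i$ is a diffeomorphism with Jacobian of size $\asymp1$, and it vanishes at a point of $[1/2,2]^m$.
Let $w\ge0$ be smooth, supported in $\Theta$, and equal to $1$ on $[1/2,2]^m$.
As $\int\varphi=1$, we get $\int wf\gg1$ uniformly for large $L$.
The function $f$ is Lipschitz with a constant depending only on $L$.
So $|f|\le2S_0$ on $\Theta$, because the possible values of $\theta$ become dense.
It follows that $f\ge3c_0$ on a subset of $\Theta$ of measure $\gg1/S_0$, where $c_0>0$ is independent of $L$.
By~\eqref{eq_equi},
\begin{equation}\label{eq_top}
e^{mT}\mu*\phi_{T-L}(z_0)\ge2c_0
\end{equation}
with probability $\gg1/S_0$.
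For large $L$, therefore, \eqref{eq_good} and~\eqref{eq_top} hold together with probability $\gg1/S_0$.
We assume both from now on.

\subsection{The middle digits}
First note that
\begin{equation}\label{eq_majorant}
e^{mT}\,\mu_{[s,T)}*\Psi_p\ll S(p)\qquad(s\le p).
\end{equation}
Indeed, $\omega=e^{mp}\phi_{p+2}^2$ is nonnegative, $\lVert\omega\rVert_1\ll1$ and $\omega*\phi_p=\omega$.
Also $\omega\gg e^{-mp}$ on a ball of radius $\gg e^p$.
Hence $\mu$ gives mass $\ll e^{mp-mT}S(p)$ to each ball of radius $e^p$.
The places below $s$ move $Z$ by $O(e^p)$ only, and~\eqref{eq_majorant} follows.

Let $p=T-t$ and $\ell=\ell(t)$, with $t$ as in~\eqref{eq_good}.
Proposition~\ref{prp_smooth} applies, with $s=p$, to both functions $\pm\mu_{[p,p+\ell)}*(\phi_{p+1}-\phi_{p+2})$.
Convolving with the remaining digits and using~\eqref{eq_majorant}, we obtain
\[
e^{mT}\lVert\mu*(\phi_{p+1}-\phi_{p+2})\rVert_\infty\ll e^{-c\ell}S(p+K\ell).
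\]
Since $S_0e^{-cL/K}\to0$, downward induction on $p$ shows, for large $L$, that
\begin{equation}\label{eq_middle}
S(p)\le2S_0\quad(p_0\le p\le T,\ T-p\in\Z),\qquad e^{mT}\mu*\phi_{p_0}(z_0)\ge c_0 .
\end{equation}
We now fix $L$.
In the second case $\phi_{p_0}=\delta_0$, so this is~\eqref{eq_goal}.
Theorem~\ref{thm_cond} follows from~\eqref{eq_count}, as $3^{J_1}=N^{1-o(1)}$.

\subsection{The lowest digits}
In the first case, discard $o(H^m)$ tuples and take $\ell$ and $\fM$ from Proposition~\ref{prp_dioph}(b).
For large $A$ we have $K\ell\le T$.
The function
\[
\Phi(z)=\sum_{\xi\in\fM}\mathrm e(\xi\cdot z)\phi_{p_0}(z)
\]
is real.
Its Fourier transform takes values in $[0,1]$, and equals $1$ within distance $e^{-p_0}$ of $\fM$.
For $|z'|\ll e^{\ell/4}$ we have $\phi_{p_0}(z-z')=\phi_{p_0}(z)+O(e^{-\ell/4}\Psi_{p_0}(z))$.
As $\#\fM\le H^m$, it follows that
\begin{equation}\label{eq_Phi}
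\mu_{<\ell/4}*\Phi=\mu_{<\ell/4}*\phi_{p_0}+o(1)\Psi_{p_0}.
\end{equation}
Hence $g=\mu_{<\ell}*(\Phi-\delta_0)$ satisfies the hypotheses of Proposition~\ref{prp_smooth} with $p=0$ and $s=p_0$.
For the last of them, simply drop the nonpositive term $-\mu_{<\ell}$.
By~\eqref{eq_majorant} and~\eqref{eq_middle}, we get $\mu*(\Phi-\delta_0)\le o(e^{-mT})$.
Using~\eqref{eq_Phi} once more,
\[
\mu(z_0)\ge\mu*\Phi(z_0)-o(e^{-mT})=\mu*\phi_{p_0}(z_0)+o(e^{-mT})\gg e^{-mT}.
\]
This proves Theorem~\ref{thm_general}.
Theorem~\ref{thm_main} follows from Proposition~\ref{prp_weights} on taking $H=(\log N)^A$. \qed

\section{Diophantine properties}\label{sec_dioph}

In this section we prove Proposition~\ref{prp_dioph}.
For $\xi=(\xi_2,\dots,\xi_r)$ put $\beta_i=\xi_i$ for $i\ge2$, and $\beta_1=-\sum_{i\ge2}a_i\xi_i$. Then
\[
|\widehat\mu_P(\xi)|=\prod_{(i,j)\in P}|\widehat\nu_i(q_i^j\beta_i)| .
\]

\begin{lemma}\label{lem_sparse}
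Let $\nu$ be a digit distribution in base $q$, and suppose that $\prod_{0\le j<n}|\widehat\nu(q^j\beta)|\ge e^{-y}$.
Then, modulo $1$, the number $\beta$ lies within $q^{-n}/2$ of a sum of $O(y+1)$ terms $\pm q^{-j}$ with $1\le j\le n$.
Given $\tau>0$, if $y/n$ is small enough, these $\beta$ are covered modulo $1$ by $O(e^{\tau n})$ intervals of length $q^{-n}$.
\end{lemma}

\begin{proof}
Let $u_j\equiv q^j\beta\bmod1$ with $|u_j|\le1/2$.
The support of $\nu$ contains two consecutive integers, so $|\widehat\nu(u)|\le\exp(-c\lVert u\rVert^2)$ for some $c>0$.
Hence $\sum_{j\le n}u_j^2\ll y+1$.
The integers $b_j=qu_{j-1}-u_j$ satisfy $\sum|b_j|\le\sum b_j^2\ll y+1$, and $u_0=\sum_{j=1}^nb_jq^{-j}+u_nq^{-n}$.
Counting the sequences $(b_j)$ gives the last claim.
\end{proof}

\subsection{Proof of part (a)}
Let $p=T-t$.
The lowest place of base $q_i$ with height at least $p+h$ is $(i,J_i-l_i)$, where $l_i$ depends only on $t-h$, and $q_i^{-l_i}\asymp e^{h-t}$.

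Suppose that $\cL(p,\ell)$ fails at $U$.
Take $h=\alpha_iU$, and write $b_i=e^tq_i^{-l_i}\asymp e^{\alpha_iU}$ and $n_i=k_iq_i^{J_i-l_i}$. Then
\[
y\coloneqq|k_1|b_1\ll e^{U-\sigma\ell},\qquad|k_ib_i-\theta_ik_1b_1|\ll e^{-\sigma\ell}\quad(i\ge2),
\]
and no $k_i$ vanishes.
Given $k_1$, there are $O(y/b_i)$ choices of $k_i$.
Each confines $\theta_i$ to an interval of length $O(e^{-\sigma\ell}/y)$, and $e^{-\sigma\ell}/y\gg e^{-K\ell}$.
Since $\prod b_i\asymp e^U$, these boxes have total volume $O(e^{-r\sigma\ell})$.
There are $O(\ell)$ tuples $(l_i)$, each of which determines $U$ up to $O(1)$.
The total volume is thus $O(e^{-\sigma\ell})$.

Suppose that $\cF(p,\ell)$ fails at $\xi$. Take $h=0$ and $u_i=q_i^{J_i-l_i}\beta_i$. Then
\[
|u_i|\ll1,\qquad\max_{i\ge2}|u_i|\gg1,\qquad u_1+\sum_{i\ge2}\theta_iq_1^{-l_1}q_i^{l_i}u_i=0 .
\]
For small $\varepsilon$, Lemma~\ref{lem_sparse} puts $(u_i)$ in one of $O(e^{\ell/2})$ fixed cubes of side $e^{-\ell}$.
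Each cube confines $\theta$ to a slab of width $O(e^{-\ell})$.
We obtain $E(t,\ell)$ by covering all these boxes and slabs.

\subsection{Proof of part (b)}
A vector violating $\cL(0,\ell)$ has $|Z(\bn)|<1$, so $n_i=a_in_1$.
By coprimality, $\prod q_i^{j_i}$ divides $n_1$.
Then $H|n_1|\gg e^U$, a contradiction.

Let $\mathcal R$ be the set of $\xi\in(\R/\Z)^m$ whose coordinates are fractions with denominators at most $H^{1/2}$.
It is $H^{-1}$-separated. Put
\[
\fM=\{\xi\in\mathcal R:\ |\widehat\mu_{<\ell/4}(\xi)|\ge e^{-2\varepsilon\ell}\}.
\]

\emph{Large coefficients lie near $\fM$.}
Suppose that $|\widehat\mu_{<\ell}(\xi)|>e^{-\varepsilon\ell}$.
For small $\varepsilon$, Lemma~\ref{lem_sparse} gives $O(H^{1/4})$ points $\beta^*$, independent of $(a_i)$, one of which satisfies
\[
\lVert\xi_i-\beta_i^*\rVert\ll e^{-\ell}\quad(i\ge2),\qquad\Bigl\lVert\beta_1^*+\sum_{i\ge2}a_i\beta_i^*\Bigr\rVert\ll He^{-\ell}.
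\]
Suppose that some $\beta^*_i$ with $i\ge2$ is not within $H^2e^{-\ell}$ of a fraction with denominator at most $H^{1/2}$.
For fixed values of the other multipliers, the solutions $a_i$ of the last inequality are then $H^{1/2}$-separated.
So after discarding $O(H^{m-1/4})$ tuples, each such $\xi$ is within $e^{-p_0}$ of some $\xi'\in\mathcal R$.
As $|\widehat\mu_{<\ell/4}(\xi')|\ge e^{-\varepsilon\ell}-O(e^{-\ell/4})$, we have $\xi'\in\fM$.

\emph{The sum over $\fM\setminus\{0\}$.}
By Markov's inequality it suffices to show that its mean over $(a_i)$ is $o(1)$.
We use the following observation.
If $\beta_i\in\Z[1/q_i]$ for all $i$, then $\beta_1+\sum a_i\beta_i\in\Z$ and coprimality force $\xi=0$.
By linearity, the classes of the $\beta_i$ modulo $\Z[1/q_i]$ determine $\xi$.

Let $Q$ be the least common denominator of the coordinates of $\xi\in\fM\setminus\{0\}$.
Some $\beta_i$ is not in $\Z[1/q_i]$, so $\lVert q_i^j\beta_i\rVert\ge1/Q$ for all $j\ge0$.
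Therefore $\lVert q_i^j\beta_i\rVert\ge1/(2q_i)$ at least once in every $O(\log Q)$ steps, and $|\widehat\mu_{<\ell/4}(\xi)|\le e^{-c'\ell/\log Q}$ for some $c'>0$.
The terms with $\log Q\le\ell^{1/3}$ thus contribute at most $\exp(r\ell^{1/3}-c'\ell^{2/3})=o(1)$.

Now consider a range $x<\log Q\le2x$, where $\ell^{1/3}\le x\le\frac m2\log H$.
Call $\lceil5x/\log q_i\rceil$ consecutive places of base $q_i$ a \emph{window}.
In each base there are $\gg\ell/x$ disjoint windows below height $\ell/4$.
An interval of length $e^{-5x}$ contains at most one fraction with denominator at most $e^{2x}$.

Apply Lemma~\ref{lem_sparse} to the lowest window of each base.
There is $\varepsilon_1>0$, independent of $\varepsilon$, such that the condition $|\widehat\mu_{<\ell/4}(\xi)|\ge e^{-\varepsilon_1x}$ confines $\beta$ to a set of $O(e^{x/(2m)})$ vectors, independent of $(a_i)$.
For each such vector, some $\beta_i$ with $i\ge2$ has denominator in $[e^{x/m},H^{1/2}]$.
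So the relation $\beta_1+\sum a_i\beta_i\in\Z$ holds with probability $O(e^{-x/m})$.
These terms contribute $O(e^{-x/(2m)})$ to the mean.

Each remaining term is at most $e^{-\varepsilon_1x}$, and we count them for fixed $(a_i)$.
As $\xi\in\fM$, each base has a window, starting at $j$ say, on which the product of the Fourier coefficients is at least $e^{-O(\varepsilon x)}$.
The fraction $q_i^j\beta_i\bmod1$, together with $j$, determines $\beta_i$ modulo $\Z[1/q_i]$.
For small $\varepsilon$, Lemma~\ref{lem_sparse} and the observation leave $O(\ell^re^{\varepsilon_1x/2})$ possibilities for $\xi$.
The mean contribution of the range is therefore $O(e^{-x/(2m)}+\ell^re^{-\varepsilon_1x/2})$.
Summing over dyadic $x$ gives $o(1)$.

\subsection{Proof of part (c)}
Let $n_i=k_iq_i^{j_i}$ violate $\cL(p,\ell)$.
The $n_i$ are nonzero and have the same sign, which we take to be positive.
Their maximum satisfies $n\ll e^{p+U-\sigma\ell}$.
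They are not all equal, since $\prod q_i^{j_i}\asymp e^{3p+U}$.
Moreover $k_1k_2k_3\ll n^3e^{-3p-U}\ll e^{2K\ell}$. Hence
\[
(1-\min n_i/n)^2(k_1k_2k_3)^{1+\sigma/K}\ll e^{2p-2\sigma\ell}\,n\,e^{-3p-U}e^{2\sigma\ell}\ll e^{-\sigma\ell}.
\]
As $\ell\ge\log^2T$, this contradicts (H2).

Suppose that $\cF(p,\ell)$ fails at $\xi$.
Apply Lemma~\ref{lem_sparse} to $q_i^j\beta_i=O(1)$, where $(i,j)$ is the lowest place of height at least $p$.
It gives $\beta_i\equiv\gamma_i+O(e^{-p-\ell})\bmod1$, with $\gamma_i$ as in (H3), $w\ll\varepsilon\ell$ and $J\ll T$.
Since $\sum\beta_i=0$, we have $\lVert\sum\gamma_i\rVert\ll e^{-p-\ell}$, while $\max\lVert\gamma_i\rVert\gg e^{-p}$.
For small $\varepsilon$ this contradicts (H3). \qed

\section{Proof of Proposition~\ref{prp_smooth}}\label{sec_smooth}

\subsection{An upper bound}
Fix an integer $M$ with $(1-1/M)(m+\delta)>m$.

\begin{lemma}\label{lem_upper}
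Let $\tau>0$ and $\log H\le s\le t\le T$.
Every ball $B$ of radius $O(e^s)$ satisfies
\[
\mu_{[s,t)}(B)\ll_\tau e^{-(m-\tau)(t-s)}.
\]
The same holds if the places $(i,j)$ with $j$ in one residue class modulo $M$ are deleted.
In particular, $\mu_{[s,t)}*\Psi_s\ll_\tau e^{\tau(t-s)}\Psi_t$.
\end{lemma}

\begin{proof}
We use the formula of Corso and Shmerkin~\cite{CS} for projections of products of homogeneous self-similar measures, in the following case.
Let $b_1,\dots,b_r$ be pairwise multiplicatively independent bases.
Let $y_i\in[0,1]$ be independent, each with independent identically distributed base-$b_i$ digits.
Then for all $q>1$ and $\vartheta\in(0,\infty)^m$, the law of $(y_i-\vartheta_iy_1)_{i\ge2}$ has $L^q$-dimension $\min(m,\sum_i\dim_qy_i)$.

Take $b_i=q_i^M$.
Let the base-$q_i$ digits of $y_i$ have law $\nu_i$, except that they are zero in one class modulo $M$.
Then $\dim_qy_i\ge(1-1/M)d(\nu_i)$, so the projection has $L^q$-dimension $m$ for every $q$.
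By~\cite[Lemma~1.7]{Sh19}, it gives mass $O_{\vartheta,\tau}(e^{-(m-\tau/2)h})$ to each ball of radius $e^{-h}$.

After the deletion, and after rescaling the coordinates by factors $\asymp1$, the vector $e^{-t}Z_{[t-h,t)}$ is within $O(e^{-h})$ of such a projection.
Here $\vartheta$ lies in a fixed compact set, and there are finitely many choices of the classes.
It remains to make the bound uniform in $\vartheta$.
Let $N(s,t)$ be $e^{m(t-s)}$ times the largest probability that $Z_{[s,t)}$ lies in a ball of radius $e^s$.
By independence, $N(s,t)\le CN(s,u)N(u,t)$ for $s\le u\le t$.
For each $\vartheta$ there is $h\ge1$ such that $CN(t-h,t)\le e^{\tau h}$ for all parameters within $e^{-h}$ of $\vartheta$.
Finitely many of these neighbourhoods cover the compact set.
Splitting $[s,t)$ into such steps from the top gives $N(s,t)\ll e^{\tau(t-s)}$.
Restoring the deleted digits is a convolution, which preserves the bound.

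The last assertion follows by summing over balls if $|z|\ll e^t$, and from $\Psi_s(z)\ll e^{s-t}\Psi_t(z)$ if $|z|\gg e^t$.
\end{proof}

\subsection{Non-concentration below the last digit}
Lemma~\ref{lem_upper} says nothing about scales below that of the lowest digit. The next lemma does.
Partition $\Z^m$ into cubes of side $\lceil e^p\rceil$, called \emph{cells}.

\begin{lemma}\label{lem_key}
For each $\gamma>0$ there are an integer $K\ge2$ and $\sigma>0$ such that the following holds for large $u$.
Let $0\le p\le T-Ku$ and $p+u\ge\log H$, and assume $\cL(p,u)$.
If $B$ is a union of at most $e^{(m-\gamma)u}$ cells and has diameter $O(e^{p+u})$, then
\[
\mu_{[p+u,p+Ku)}(B)\le e^{-m(K-1)u-\sigma u}.
\]
\end{lemma}

The idea is as follows.
The high digits can be cancelled by a lattice point $\mathbf w$ made of middle digits.
Concentration forces the digits of $\mathbf w$ to lack entropy.
Adding the true middle digits removes most of this deficit, by~\eqref{eq_sdpi}.
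The part removed must reappear as information that the low digits carry about the middle ones.
This information would grow like $U^{1+\lambda}$ with the height $U$, which is impossible.

\begin{proof}
Let $I=[p+u,p+Ku)$ and suppose that the conclusion fails.
We condition on $Z_I\in B$; all entropies refer to the conditioned law.
Write $x_P$ for the digits at the places in $P$.
Write $\KL(x_P\mid x_{P'})$ for the conditional relative entropy of $x_P$, given $x_{P'}$, with respect to the original product law.
For fixed $K$, the symbol $o(u)$ denotes a quantity whose ratio to $u$ tends to zero as $\sigma\to0$ and $u\to\infty$, uniformly in all other data.

Let $U_0=u/\min\alpha_i$ and $U_0\le U\le Ku$.
Let $P$ be the set of places in $I$ of height below $p+U$, and let $P^+$ be the rest of $I$.
Split $P=P_0\cup P_1\cup\dots\cup P_r$, where for $i\ge1$ the set $P_i$ consists of the places of base $q_i$ with heights in $[p+\alpha_iU,p+U)$.

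\smallskip\noindent\textbf{Step 1: single digits keep their laws.}
We have $\KL(x_I)=-\log\mu_I(B)\le m(K-1)u+\sigma u$.
The vector $Z_{P^+}$ is confined to a ball of radius $O(e^{p+U})$.
So $\KL(x_{P^+})\ge m(Ku-U)-o(u)$ by Lemma~\ref{lem_upper}, and the chain rule gives
\begin{equation}\label{eq_KL}
\KL(x_P\mid x_{P^+})\le m(U-u)+o(u).
\end{equation}
Let $P'\subset P$ consist of the places with $j$ in one class modulo $M$.
Given $x_{P'}$ and $x_{P^+}$, the vector $Z_{P\setminus P'}$ is confined to a ball of radius $O(e^{p+u})$.
Lemma~\ref{lem_upper} gives $\KL(x_{P\setminus P'}\mid x_{P'},x_{P^+})\ge m(U-u)-o(u)$.
Hence $\KL(x_{P'}\mid x_{P^+})=o(u)$.
Relative entropy with respect to a product law is superadditive, so
\begin{equation}\label{eq_marginals}
\sum_{\kappa\in P}\KL(x_\kappa\mid x_{P^+})=o(u).
\end{equation}
Put $h(S)=\sum_{\kappa\in S}\Ent(x_\kappa)$.
By~\eqref{eq_marginals} and Pinsker's inequality, $-\sum_{(i,j)\in P}\E\log\nu_i(x_{i,j})=h(P)+o(u)$.
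Thus~\eqref{eq_KL} becomes
\begin{equation}\label{eq_rich}
\Ent(x_P\mid x_{P^+})\ge h(P)-m(U-u)-o(u).
\end{equation}

\smallskip\noindent\textbf{Step 2: cancelling the high digits.}
Let $R$ and $V$ be the cells containing $Z_I$ and $Z_{P^+}$. For $S\subset I$ define
\[
F(S)=F_0+h(S)-\Ent(x_S\mid R),\qquad F_0=mu-\Ent(R)\ge\gamma u .
\]
The pair $(R,x_P)$ leaves $O(1)$ possibilities for $V$.
So $\Ent(V)+\Ent(x_P\mid x_{P^+})\le\Ent(R,x_P)+O(1)$, and~\eqref{eq_rich} yields
\begin{equation}\label{eq_V}
\Ent(V)\le mU-F(P)+o(u).
\end{equation}

The body $\mathcal B=\{\bn\in\R^r:H|n_1|\le e^{p+U},\ |Z(\bn)|\le e^p\}$ has volume $\asymp e^{rp+U}/H$.
Because $\sum\alpha_i=1$, the covolume of $\Gamma_U$ has the same order.
By $\cL(p,u)$ and Minkowski's second theorem, all successive minima of $\mathcal B$ with respect to $\Gamma_U$ are $e^{o(u)}$.
We can therefore choose $\mathbf w\in\Gamma_U$, as a function of $V$, with
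\[
H|w_1|\le e^{p+U+o(u)},\qquad|Z(\mathbf w)+Z_{P^+}|\le e^{p+o(u)}.
\]
Put $\mathbf y=\bn_{P\setminus P_0}-\mathbf w\in\Gamma_U$.
Then $Z(\mathbf y)=Z_I-Z_{P_0}+O(e^{p+o(u)})$.
So $(R,x_{P_0})$ confines $\mathbf y$ to a translate of $e^{o(u)}\mathcal B$, whence
\begin{equation}\label{eq_y}
\Ent(\mathbf y\mid R,x_{P_0})=o(u).
\end{equation}

\smallskip\noindent\textbf{Step 3: contraction.}
From here on the first base plays no special role, and we renumber so that $\eta_1\ge\dots\ge\eta_r$.
Order $P\setminus P_0$ lexicographically.
For $\kappa=(i,j)$ in this set, let $w_\kappa$ be the digit of index $j$ in the $q_i$-adic expansion of $w_i$.
The vector $\mathbf y$ and the earlier digits $x_{<\kappa}$ determine both $w_{<\kappa}$ and $x_\kappa-w_\kappa\bmod q_i$. Therefore
\[
\Ent(x_\kappa\mid\mathbf y,x_{<\kappa})\le\Ent(x_\kappa\mid x_\kappa-w_\kappa,w_{<\kappa}).
\]
If $x_\kappa$ had law $\nu_i$ and were independent of $\mathbf w$, then by~\eqref{eq_sdpi} the right-hand side would equal
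\[
\Ent(x_\kappa)+\Ent(w_\kappa\mid w_{<\kappa})-\Ent(x_\kappa-w_\kappa\mid w_{<\kappa})
\le\Ent(x_\kappa)-(1-\eta_i)\bigl(\log q_i-\Ent(w_\kappa\mid w_{<\kappa})\bigr).
\]
Now $\mathbf w$ is a function of $x_{P^+}$.
By~\eqref{eq_marginals} and Pinsker's inequality, the law of $(x_\kappa,\mathbf w)$ is $o(1)$-close to this product law in total variation, on average over $\kappa$.
The conditional entropy of a variable with boundedly many values is uniformly continuous in the joint law.
So the last inequality holds for the true law, with a total error $o(u)$.

Put $\Delta_i=F(P_0\cup\dots\cup P_i)-F(P_0\cup\dots\cup P_{i-1})$.
By~\eqref{eq_y} and the chain rule,
\[
\Delta_i\ge(1-\eta_i)\sum_{\kappa\in P_i}\bigl(\log q_i-\Ent(w_\kappa\mid w_{<\kappa})\bigr)-o(u).
\]
We have $\sum_i\#P_i\log q_i=mU+O(1)$ and $\Ent(\mathbf w)\le\Ent(V)$.
So~\eqref{eq_V} gives $\sum_i\Delta_i/(1-\eta_i)\ge F(P)-o(u)$.
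With $\rho_i=\eta_i/(1-\eta_i)$, this says that
\begin{equation}\label{eq_contract}
F(P_0)\le\sum_i\rho_i\Delta_i+o(u).
\end{equation}

\smallskip\noindent\textbf{Step 4: averaging over $U$.}
Order the places of $I$ by the value of $(\text{height}-p)/\alpha_i$, breaking ties arbitrarily.
This order does not depend on $U$, and $P_0$ is an initial segment of it.
Let $\iota_\kappa$ be the mutual information of $x_\kappa$ with $R$ and all earlier digits.
Let $G_i(s)$ be the sum of $\iota_\kappa$ over the places of base $q_i$ with height below $p+s$.
Then $0\le G_i(s)\le s$, and
\[
F(P_0)=F_0+\sum_iG_i(\alpha_iU).
\]
Expand $\Delta_1+\dots+\Delta_k$ by the chain rule in this order.
Each term is the mutual information of some $x_\kappa$ with $R$ and only some of the earlier digits. Hence
\[
\sum_{i\le k}\Delta_i\le\sum_{i\le k}\bigl(G_i(U)-G_i(\alpha_iU)\bigr)\qquad(1\le k\le r).
\]
As the $\rho_i$ are nonincreasing, partial summation in~\eqref{eq_contract} gives
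\[
\gamma u-o(u)\le\sum_i\bigl(\rho_iG_i(U)-(1+\rho_i)G_i(\alpha_iU)\bigr).
\]
Integrate against $U^{-2-\lambda}\,dU$ over $[U_0,Ku]$.
Since $(1+\rho_i)\alpha_i^{1+\lambda}=\rho_i$, the $i$th term gives
\[
\rho_i\Bigl(\int_{U_0}^{Ku}-\int_{\alpha_iU_0}^{\alpha_iKu}\Bigr)G_i(s)s^{-2-\lambda}\,ds
\le\rho_i\int_{\alpha_iKu}^{Ku}s^{-1-\lambda}\,ds\ll(Ku)^{-\lambda}.
\]
For $Ku\ge2U_0$ we conclude that $\gamma-o(1)\le CK^{-\lambda}$, where $C$ depends only on the system.
This is false if we choose $K$ large, then $\sigma$ small, and then $u$ large.
\end{proof}

\subsection{Completion of the proof of Proposition~\ref{prp_smooth}}
We apply Lemma~\ref{lem_key} twice.
Condition $\cL$ becomes stronger when $K$ increases or $\sigma$ decreases.
So the final condition $\cL(p,\ell)$, with $K=K_1K_2$ and $\sigma\le\min(\sigma_1,\sigma_2)$, covers both applications.

Let $K_1,\sigma_1$ correspond to $\gamma=\varepsilon/2$.
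Put $t=p+K_1\ell$ and $\mu'=\mu_{[p+\ell,t)}$.
Call a cell \emph{heavy} if its $\mu'$-mass exceeds $e^{-mK_1\ell+\varepsilon\ell}$.
By Lemma~\ref{lem_upper}, a ball of radius $e^{p+\ell}$ meets at most $e^{(m-\varepsilon/2)\ell}$ heavy cells.
The support of $\mu'$ is covered by $O(e^{m(K_1-1)\ell})$ such balls.
By Lemma~\ref{lem_key} with $u=\ell$, the heavy cells have total mass $O(e^{-\sigma_1\ell})$.

Write $\mu'=\mu_1+\mu_2$, where $\mu_1$ is the restriction to the heavy cells, and put $G_k=g*\mu_k$.
By Parseval's identity,
\[
\lVert G_1\rVert_1\ll e^{-\sigma_1\ell},\qquad
\lVert G_2\rVert_2^2\le e^{-2\varepsilon\ell}\lVert\mu_2*\phi_p\rVert_1\lVert\mu_2*\phi_p\rVert_\infty\ll e^{-\varepsilon\ell-mt}.
\]
Since $G_k=G_k*\phi_p$ and $|\phi_p|\ll\Psi_p$, we also have
\[
e^{mp}\sum_{\text{cells }Q}\max_Q|G_k|^k\ll\lVert G_k\rVert_k^k\qquad(k=1,2).
\]
Put $c_1=\min(\varepsilon,\sigma_1,1)/3$.
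It follows that $G=g*\mu'$ exceeds $e^{-c_1\ell-mt}$ on only $O(e^{mK_1\ell-c_1\ell})$ cells.

The last hypothesis on $g$ gives $G\le O(1)\mu_{[s,t)}*\Psi_s$.
By Lemma~\ref{lem_upper}, this is at most $e^{o(\ell)-mt}$ everywhere.
It is $O(e^{-\ell}\Psi_t)$ outside a ball of radius $O(e^t)$ about the origin. Thus
\[
G\le O(e^{-c_1\ell})\Psi_t+e^{o(\ell)-mt}1_B ,
\]
where $B$ is a union of $O(e^{mK_1\ell-c_1\ell})$ cells in that ball.

Let $K_2,\sigma_2$ correspond to $\gamma=c_1/(2K_1)$, and convolve with $\mu_{[t,p+K\ell)}$.
By Lemma~\ref{lem_upper}, the first term gives at most $e^{-c_1\ell+o(\ell)}\Psi_{p+K\ell}$.
To the second we apply Lemma~\ref{lem_key} with $u=K_1\ell$, for the cells meeting $z-B$.
The result is at most $e^{-\sigma_2\ell+o(\ell)-m(p+K\ell)}$, and it vanishes unless $|z|\ll e^{p+K\ell}$.
Any $c<\min(c_1,\sigma)$ will do. \qed

\section{Proof of Proposition~\ref{prp_weights}}\label{sec_weights}

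We shall prove the following bounds, where the weights are listed from the digit $0$ upwards.
\begin{equation}\label{eq_table}
\begin{array}{c|c|c}
q&\nu&\text{upper bound for }\eta(\nu)\\\hline
3&(1,1)/2&\log_3(3/2)\\
5&(1,1,1)/3&7/22\\
7&(5,3,3,5)/16&5/16
\end{array}
\end{equation}
The three bounds have sum $0.99975\ldots<1$.

In this section $\E$ is the average over $x\in\Z/q\Z$, and $g_j$ inside $\E$ means $g(x+j)$.
Put $\Lambda(t)=t\log t-t+1$.
If $w$ has density $f$, then $\log q-\Ent(w)=\E\Lambda(f)$.
We use the usual dual criterion:
\begin{equation}\label{eq_dual}
\text{if }\ \E\prod_jg_j^{\nu(j)/\eta}\le(\E g)^{1/\eta}\ \text{ for all }g\ge0,\ \text{ then }\eta(\nu)\le\eta .
\end{equation}
Indeed, take $g=f*\nu$ and let $\Pi$ be the product in~\eqref{eq_dual}.
Jensen's inequality gives
$\E g\log g=\eta\,\E f\log\Pi\le\eta(\E f\log f+\log\E\Pi)$.
For example, on $\Z/4\Z$ we have $\E g_0g_1\le(\E g)^2$.
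This gives the bound $1/2$ for the digits $\{0,1\}$ quoted in the introduction.

\subsection{Base 3}
This is the three-colouring channel, for which see Gu and Polyanskiy~\cite{GP}. We include a short proof.
Let $\eta=\log_3(3/2)$, $\psi(t)=-t\log t$ and $u(t)=\psi(1-t)/2-\eta\psi(t)$.
Inequality~\eqref{eq_sdpi} states that $\sum u(p_j)\ge0$ for probability vectors $(p_0,p_1,p_2)$.
The function $u$ is strictly convex up to $2\eta/(1+2\eta)$, and strictly concave beyond it.
So at a minimum two coordinates are equal.
For $W(s)=u(1-2s)+2u(s)$ we have $W(0)=W(1/3)=W'(1/3)=0$, and
\[
s(1-s)(1-2s)W''(s)=(2\eta-1)+(2-2\eta)s .
\]
The right-hand side changes sign at some $s_0\in(0,1/3)$.
So $W\ge0$ on $[s_0,1/2]$ by convexity, and then on $[0,s_0]$ by concavity.

\subsection{Base 5}
We claim that
\begin{equation}\label{eq_five}
\E b_0b_1b_2+\tfrac17\E\Lambda(b)\le1\qquad(b\ge0,\ \E b=1).
\end{equation}
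Write $b=1-s+sh$, where $0\le s\le1$, $\E h=1$ and $\min h=0$. Put $v=h-1$. Then
\[
\E b_0b_1b_2-1=s^2(1-s)\E(2v_0v_1+v_0v_2)+s^3(\E h_0h_1h_2-1).
\]
We have $\E(2v_0v_1+v_0v_2)\le-0.19\,\E v^2$, since $2\cos(2\pi k/5)+\cos(4\pi k/5)<-0.19$ for $5\nmid k$.
The formula $\Lambda(1+y)=y^2\int_0^1(1-t)(1+ty)^{-1}dt$ and convexity give
\[
\Lambda(1+sv)\le\tfrac12s^2(1-s)v^2+s^3\Lambda(1+v).
\]
As $1/14<0.19$, it suffices to prove~\eqref{eq_five} for $h$.

Let $h=5p$ with $p_0=0$, and let $y=p_2p_3(p_1+p_4)\le1/27$. Then $\E h_0h_1h_2=25y$.
For the vector $p'=(p_2,p_3,p_1+p_4)$ we have $\sum_{i<j}p_i'p_j'\ge9y$, so
\[
\log3-\Ent(p)\le\log3-\Ent(p')\le3\sum p_j'^{\,2}-1\le2(1-27y).
\]
The left-hand side of~\eqref{eq_five} is therefore at most
\[
25y+\tfrac17\log\tfrac53+\tfrac27(1-27y)\le\tfrac{25}{27}+\tfrac17\log\tfrac53<0.999 .
\]

Now let $b=g^{22/21}$, normalized so that $\E b=1$.
By Jensen's inequality, $\E g\ge\exp(-\frac1{22}\E b\log b)$. Hence
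\[
(\E g)^{22/7}\ge1-\tfrac17\E\Lambda(b)\ge\E(g_0g_1g_2)^{22/21},
\]
which is~\eqref{eq_dual} with $\eta=7/22$.

\subsection{Base 7}
For a function $p$ on $\Z/7\Z$ define
\[
\mathsf Q(p)=\sum_xp_xp_{x+1}p_{x+2}p_{x+3},\quad
\mathsf R(p)=\sum_xp_xp_{x+3}(p_{x+1}+p_{x+2}),\quad
\mathsf T(p)=\sum_xp_xp_{x+1}p_{x+2}.
\]

\begin{lemma}\label{lem_seven}
If $p$ is a probability vector with a zero coordinate, then $\mathsf Q\le1/256$, $\mathsf R\le1/27$ and $\mathsf T+\mathsf R\le1/16$.
\end{lemma}

\begin{proof}
Assume $p_6=0$. Then $\mathsf Q\le p_2p_3(p_0+p_4)(p_1+p_5)\le1/256$.
Put $x=p_0+p_5$, $y=p_1+p_4$ and $z=p_2+p_3$. Then
\[
\mathsf R=p_2p_3x+p_0p_5y+p_1p_4z+p_0p_1p_3+p_2p_4p_5 .
\]
For fixed $x,y,z$, this is a constant plus a quadratic form in the differences $p_0-p_5$, $p_1-p_4$, $p_3-p_2$.
So its maximum is attained where these differences vanish, or where a second coordinate of $p$ vanishes.

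In the first case $4\mathsf R=x^2y+y^2z+z^2x+xyz$.
By cyclic symmetry we may assume that $y$ lies between $x$ and $z$.
Then $z(y-x)(y-z)\le0$ gives $4\mathsf R\le y(x+z)^2\le4/27$.

For the second case, note that $\mathsf R$ is the sum over all affine images of $\{0,1,3\}$ in $\Z/7\Z$.
The affine group is doubly transitive, so we may assume $p_5=p_6=0$. Then
\[
\mathsf R\le(p_0+p_4)\max\bigl(p_3(p_1+p_2),\,p_1(p_2+p_3)\bigr)\le1/27 .
\]

Finally, for $p_6=0$, expanding gives
\begin{align*}
\mathsf T+\mathsf R&=(p_0+p_4)(p_1+p_5)z+p_2p_3(1-z)+p_0p_5(y-z)\\
&\le\frac{z(1-z)}4+\frac{x^2}4\max(1-2z-x,0)
\le\frac1{16}-\frac{(1-2z)^2}{16}+\frac{|1-2z|^3}{27}\le\frac1{16}.\qedhere
\end{align*}
\end{proof}

For $\eta=5/16$, the product in~\eqref{eq_dual} is $g_0g_3(g_1g_2)^{3/5}$.
By the inequality of the means,
$(g_1g_2)^{3/5}\le\frac15g_1g_2+\frac25(g_1+g_2)$.
It thus suffices to show that
\[
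W(g)\coloneqq\E g_0g_3(g_1g_2+2g_1+2g_2)-5\le0\qquad(g\ge0,\ \E g=1).
\]
Write $g=1-s+7sp$, with $0\le s\le1$ and $p$ as in Lemma~\ref{lem_seven}.
Put $v=7p-1$ and $A_k=\E v_0v_k$.
Then $A_1+A_2+A_3=-A_0/2$ and $|A_k|\le A_0$. Expansion gives
\[
W(g)=s^2(1-s)^2(A_1-A_3-3A_0)+s^3(1-s)(98\mathsf T+147\mathsf R-8-2A_0)+s^4(343\mathsf Q+98\mathsf R-5).
\]
The first bracket is nonpositive.
By Lemma~\ref{lem_seven}, so are the others, since $\frac{98}{16}+\frac{49}{27}<8$ and $\frac{343}{256}+\frac{98}{27}<5$.
This proves~\eqref{eq_table}.

\subsection{Completion of the proof}
For the weights $\nu$ in base $7$, the number $d(\nu)$ is too small.
Their entropy is large enough, as $\Ent(\nu)/\log7=0.69618\ldots$, so we pass to typical blocks.

Let $\nu^{(k)}$ be the law of a number with $k$ independent base-$7$ digits of law $\nu$.
Then $\eta(\nu^{(k)})\le5/16$.
To see this, let $y=w+x$ in $\Z/7^k\Z$, where $x$ has law $\nu^{(k)}$.
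The lower digits of $w$ and $x$ determine the carry into position $j$, so
\[
\Ent(y_j\mid y_{<j})\ge\Ent(y_j\mid w_{<j},x_{<j})\ge\log7-\tfrac5{16}\bigl(\log7-\Ent(w_j\mid w_{<j})\bigr).
\]
Summing over $j$ gives the claim.

Let $\nu'$ be $\nu^{(k)}$ conditioned on the numbers of probability at most $7^{-0.696k}$.
By the law of large numbers, $\nu^{(k)}=(1-\tau)\nu'+\tau\nu''$ with a probability measure $\nu''$, where $\tau\to0$ as $k\to\infty$.
Hence $d(\nu')\ge0.696-o(1)$.
The support of $\nu'$ contains the consecutive numbers $(1\ldots11)_7$ and $(1\ldots12)_7$.

It remains to bound $\eta(\nu')$. Uniformly for $a,b\ge0$, as $\tau\to0$,
\begin{equation}\label{eq_gap}
(1-\tau)\Lambda(a)+\tau\Lambda(b)-\Lambda\bigl((1-\tau)a+\tau b\bigr)\le o(1)(\sqrt a-\sqrt b)^2\le o(1)\bigl(\Lambda(a)+\Lambda(b)\bigr).
\end{equation}
In the first inequality both sides are homogeneous of degree one, so we may assume $\max(a,b)=1$.
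It then follows from Taylor's formula if $\min(a,b)\ge1/2$, and from uniform continuity otherwise.
The second follows from $\Lambda(t)\ge(\sqrt t-1)^2$.

Apply~\eqref{eq_gap} to $a=f*\nu'$ and $b=f*\nu''$, where $f$ is a density on $\Z/7^k\Z$.
As $\E\Lambda(b)\le\E\Lambda(f)$, we obtain
\[
(1-o(1))\,\E\Lambda(f*\nu')\le\E\Lambda(f*\nu^{(k)})+o(1)\E\Lambda(f)\le\bigl(\tfrac5{16}+o(1)\bigr)\E\Lambda(f).
\]
So $\eta(\nu')\le5/16+o(1)$.

For large $k$, take $\nu'$ in base $7^k$ together with the first two distributions in~\eqref{eq_table}.
Their contraction coefficients have sum less than $1$, and
\[
\delta\ge\log_32+\log_53+0.696-2-o(1)>0.009 .
\]
This proves Proposition~\ref{prp_weights}. \qed

\end{document}
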